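# The particle in the box: Intermode traces and the fractal dimension of the quantum carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the initial wave function of a particle in a one-dimensional box has a jump, its quantum carpet is a fractal. For every such state of bounded variation we derive an exact law for the mean-square increments of the probability density along any Lipschitz world line. The box dimension of the density is 7/4 along every continuously differentiable world line, except on those intermode traces about which the jumps have a reflection symmetry. For piecewise smooth states the dimension on these traces is 5/4 or 1, according to an explicit criterion. This proves Berry's predictions for time and spacetime sections of the one-dimensional box.

## I. Introduction

A Brownian path, Riemann's nondifferentiable function and the light behind a sharp-edged grating [1] all stay rough under magnification. So does the probability density of a particle in a box when the initial wave function has a jump. Can we recognize the intermode traces of the carpet from this roughness alone? We show that the roughness obeys a single law along all world lines and departs from its background value only on intermode traces.

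Marzoli, Bialynicki-Birula, Friesch, Kaplan and Schleich [2] found that the kernel propagating the density is concentrated on straight lines of discrete steepness. They evaluated the weights of these lines for narrow wave packets with a factorization property, and pointed to discontinuous states as a further application. Decompositions of the density for general states are given in Refs. [3,4]. These decompositions do not by themselves determine its regularity along a curve.

For the uniform initial state, Berry [5] predicted that the graph of the density has dimension 3/2 in space, 7/4 in time and 5/4 along special spacetime lines. The value 3/2 is established at almost every time, for the wave function [6] and for the density [7,8]. Ataei [8] also expresses the growth of a critical Sobolev norm of the density through the sum of the squared jumps, and reports a version for time traces.

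In time and on oblique lines a gap has remained. For step functions the known bounds concern the real and imaginary parts of the wave function. Oskolkov and Chakhkiev [9] proved a Hölder estimate that gives the upper bound 15/8 at almost every position. On almost every line of a given rational slope, Erdoğan and Shakan [10] placed the larger of the two dimensions in $[7/4,19/10]$. Brandes, Parsell, Poulias, Shakan and Vaughan [11] lowered 19/10 to 15/8, and proved that the uniform exponential sum estimate behind this bound cannot be improved. We know of no better general upper bound. Exact values are known for specially matched lines and step functions [10,12], for Weierstrass-type states [13], and for smoother series of Riemann type, where 5/4 occurs [14].

To state our results we use the variables $\xi=x/(2L)$ and $\tau=t/T$, where $L$ is the length of the box and $T$ the revival time, and we write $e(s)\equiv e^{2\pi is}$. Let $g$ be the odd, 1-periodic extension of the initial wave function. We assume that $g$ has bounded variation and that its jumps $J(y)\equiv g(y+)-g(y-)$ are not all zero. A state that does not vanish at a wall has a jump there.

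The intermode traces are the lines $\xi=a+n\tau$ with $n\in\mathbb Z$. We call the trace $(a,n)$ *quiet* if

$$J(a+z)=e(nz)\,J(a-z)\qquad\text{for all } z\in\mathbb T\equiv\mathbb R/\mathbb Z. \tag{1}$$

Only finitely many $a\in\mathbb T$ can occur, since the reflection must permute the jumps of largest modulus.

A *world line* is a Lipschitz function $\xi=\gamma(\tau)$ on $\mathbb R$, observed during a compact interval $I$ of positive length. Let $P(\tau)$ be the density along it, and let $\mathcal N(\delta)$ be the number of squares of a $\delta$-grid that meet the graph of $P$ over $I$. At almost every $\tau$ the world line has a tangent, with velocity $v=\gamma'(\tau)$ and intercept $a=\gamma(\tau)-v\tau$. We put

$$\rho(\tau)\equiv\begin{cases}\sum_y|J(y)|^2, & v\notin\mathbb Z,\\[4pt] \tfrac12\sum_z|J(a+z)-e(vz)J(a-z)|^2, & v\in\mathbb Z.\end{cases} \tag{2}$$

Thus $\rho$ vanishes exactly when the tangent is a quiet trace. We prove three results.

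1. **Increments.** Along every world line $P$ is continuous, and
$$\lim_{\delta\to0+}\delta^{-1/2}\int_I|P(\tau+\delta)-P(\tau)|^2\,d\tau=\frac2\pi\int_IP\rho\,d\tau. \tag{3}$$

2. **Dimension 7/4.** Unless $\rho=0$ almost everywhere on $I$, we have $\mathcal N(\delta)\asymp\delta^{-7/4}$. This covers every $C^1$ world line that is not a segment of a quiet trace.

3. **Quiet traces.** Let $g$ consist of finitely many pieces, each $C^3$ up to its ends, and let $(a,n)$ be quiet. Then the symmetrized state
$$g_s(a+z)\equiv\tfrac12\left[g(a+z)+e(nz)\,g(a-z)\right] \tag{4}$$
has no jump. On every segment of the trace, $\mathcal N(\delta)\asymp\delta^{-5/4}$ if $g_s'$ has a jump, and $\mathcal N(\delta)\asymp\delta^{-1}$ otherwise.

Here $\asymp$ means that the ratio stays between two positive constants as $\delta\to0$. Upper and lower box dimensions therefore agree, and there are no logarithmic corrections. The same counts hold for the real part and for the imaginary part of the wave function.

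The proof rests on three facts.

1. The high modes of the propagator obey a bound that depends on time only. This bound is too weak in the supremum norm but has the right size in the mean.
2. Modes with quantum numbers near $N$ dephase within a time of order $1/N$. During this time a world line can be replaced by its tangent.
3. The only interference that survives dephasing comes from pairs with $m+m'=v$. This is the degeneracy identified in Ref. [2].

Section II fixes the notation. Section III bounds the propagator, and Sec. IV extracts the intermode traces from the high modes. We derive the three results in Sec. V, apply them to the uniform state in Sec. VI and close in Sec. VII. The appendix contains the exponential sum estimates.

## II. The particle in the box: bands of modes

We begin by cutting the wave function into bands of quantum numbers. For the initial wave function $\varphi$ we set $g(\xi)=\sqrt L\,\varphi(2L\xi)$ on $0<\xi<1/2$. With the Fourier coefficients $c_m$ of the odd extension, the scaled wave function is

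$$\Psi(\xi,\tau)=\sum_{m\in\mathbb Z}c_m\,e(m\xi-m^2\tau). \tag{5}$$

Along a world line we write $f(\tau)\equiv\Psi(\gamma(\tau),\tau)$ and $P\equiv|f|^2$. We never use that $g$ is odd, so everything applies equally to a ring or a periodic grating.

To treat 7/4 and 5/4 together, we say that $g$ has *order* $k\in\{1,2\}$ if its $k$th distributional derivative is a finite complex measure $\mu$ on $\mathbb T$. Order 1 means bounded variation, and order 2 implies order 1. We put

$$\hat\mu(m)\equiv\int e(-my)\,d\mu(y),\qquad J_k(y)\equiv\mu(\{y\}),\qquad\sigma\equiv k-\tfrac12 .$$

Then $J_1=J$, and $c_m=\hat\mu(m)/(2\pi im)^k$ for $m\ne0$.

A *profile* is a smooth function $b$ with compact support in $\mathbb R\setminus\{0\}$. For real $N\geq1$ we define the bands

$$G_N[b](\xi,\tau)\equiv\frac1N\sum_mb(m/N)\,e(m\xi-m^2\tau), \tag{6}$$

$$S_N[b](\xi,\tau)\equiv\frac1{\sqrt N}\sum_mb(m/N)\,\hat\mu(m)\,e(m\xi-m^2\tau)=\sqrt N\int G_N[b](\xi-y,\tau)\,d\mu(y). \tag{7}$$

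Fix a smooth even function $0\le\kappa\le1$ that equals 1 on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Let $\Psi^{(M)}$ be the sum (5) with the factor $\kappa(m/M)$ inserted. Then $\Psi^{(M)}=c_0$ for $M\le1$, and for $M\geq1$

$$\Psi^{(M)}-\Psi^{(M/2)}=M^{-\sigma}S_M[b_k],\qquad b_k(s)\equiv\frac{\kappa(s)-\kappa(2s)}{(2\pi is)^k}. \tag{8}$$

Norms $\|\cdot\|_p$ of functions of $\tau$ refer to a fixed bounded interval. Constants hidden in $\lesssim$ may depend on the length of this interval, on $g$, on $\gamma$ and on the profile.

## III. A bound for the propagator that depends on time only

This section controls the oscillation of $f$. With $\langle y\rangle$ the distance from $y$ to the nearest integer, we define

$$D_N(\tau)\equiv\min_{q\in\mathbb N}\left(q+N^2\langle q\tau\rangle\right),\qquad\Lambda_N\equiv(N/D_N)^{1/2}.$$

The function $D_N$ has period 1 and is nondecreasing in $N$. Dirichlet's approximation theorem gives $1\le D_N\le2N$. From $\langle q\tau'\rangle\le\langle q\tau\rangle+q|\tau-\tau'|$ we get

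$$D_N(\tau')\le\left(1+N^2|\tau-\tau'|\right)D_N(\tau). \tag{9}$$

If $D_N(\tau)\le r$, then $\langle q\tau\rangle\le r/N^2$ for some $q\le r$. These times have measure at most $2r^2/N^2$ per period. Hence $\Lambda_N\ge\lambda$ on a set of measure at most $2\lambda^{-4}$ per period, and

$$\|\Lambda_N\|_3\lesssim1. \tag{10}$$

In the appendix we prove three properties of the bands.

**(a)** For every profile, $|G_N[b](\xi,\tau)|\lesssim D_N(\tau)^{-1/2}$, uniformly in $\xi$, $\tau$ and $N$.

**(b)** For every odd profile, $\sum_{j\ge0}|G_{2^jN}[b](\xi,\tau)|\lesssim D_N(\tau)^{-1/2}$, with the same uniformity.

**(c)** For every odd profile, $\sum_{j\geq0}G_{2^j}[b]$ is continuous along every world line.

Property (a) is a form of Bourgain's estimate [15, Lemma 3.18]. Properties (b) and (c) refine, by the same kind of argument, the boundedness and continuity theorems of Arkhipov and Oskolkov [16]; see also Ref. [9].

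We first apply them with $k=1$, where $b_1$ is odd. By (b), Eq. (7) and Eq. (8), the sequence $\Psi^{(2^jN)}$ converges boundedly at every point. Its limit does not depend on $N$. Indeed, $\Psi^{(2^jN)}-\Psi^{(2^j)}$ is the convolution of $\mu$ with $G_{2^j}[b]$ for a fixed odd profile, and so tends to zero by (b). This limit is the pointwise meaning of Eq. (5). Property (c), applied to the world lines $\gamma-y$, and dominated convergence show that **$f$ is continuous**.

Now let $k$ be 1 or 2. Differentiating a band changes only its profile and a power of $N$, so (a) gives

$$|S_N[b]|+N^{-1}|\partial_\xi S_N[b]|+N^{-2}|\partial_\tau S_N[b]|\lesssim\Lambda_N(\tau). \tag{11}$$

Moreover,

$$|\Psi-\Psi^{(N)}|\lesssim N^{-\sigma}\Lambda_N(\tau). \tag{12}$$

For $k=1$ this is (b). For $k=2$ we sum the bounds $M^{-1}D_M^{-1/2}\le M^{-1}D_N^{-1/2}$ over $M=2N,4N,\dots$

From here on $\delta\equiv N^{-2}$, and

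$$\Delta u(\tau)\equiv u(\tau+\delta)-u(\tau),\qquad\omega u(\tau)\equiv\sup_{|\tau'-\tau|\le\delta}|u(\tau')-u(\tau)|.$$

Let $f^{(M)}$ be the restriction of $\Psi^{(M)}$ to the world line. For $M\le N$, Eq. (9) shows that $\Lambda_M$ changes by at most a factor $\sqrt2$ within a time $\delta$. By Eq. (11), the band (8) therefore contributes $\lesssim\delta M^{2-\sigma}\Lambda_M(\tau)$ to the oscillation. We sum over $M=N/A,\,N/(2A),\dots$ and use Eqs. (10) and (12). Uniformly in $A\geq1$, this gives

$$\|\omega f^{(N/A)}\|_3\lesssim A^{\sigma-2}N^{-\sigma},\qquad\|f-f^{(AN)}\|_3\lesssim A^{-\sigma}N^{-\sigma}. \tag{13}$$

Equations (9) and (12) also give $\omega(f-f^{(N)})\lesssim N^{-\sigma}\Lambda_N$. Together with the case $A=1$ of Eq. (13), we obtain

$$\|\omega f\|_3\lesssim\delta^{\sigma/2}. \tag{14}$$

For $k=1$ the mean oscillation is thus $O(\delta^{1/4})$ on every world line. This estimate takes the place of the uniform Hölder estimates of Refs. [9–11].

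## IV. Intermode traces in the high modes

We now compute the mean intensity of a band along a world line, and from it the mean square of $\Delta f$. The answer involves the Wigner function of the jumps,

$$\mathcal W_k(a,n)\equiv\sum_{z\in\mathbb T}J_k(a+z)\,J_k^*(a-z)\,e(-nz). \tag{15}$$

The substitution $z\to-z$ shows that it is real. It vanishes for all but countably many $a$. With $v$ and $a$ describing the tangent at $\tau$, we define

$$\rho_k(\tau)\equiv\sum_y|J_k(y)|^2+(-1)^k\,\mathbf 1_{\{v\in\mathbb Z\}}\,\mathcal W_k(a,v). \tag{16}$$

The Cauchy–Schwarz inequality gives $\rho_k\geq0$. Expanding the square in Eq. (2) gives $\rho_1=\rho$.

Let $b$ be a profile with $b(-s)=(-1)^kb(s)$, and put $F_N(\tau)\equiv S_N[b](\gamma(\tau),\tau)$. We claim that for every bounded measurable $w$ of compact support, as $N\to\infty$,

$$\int w|F_N|^2\,d\tau\to\int|b|^2ds\int w\rho_k\,d\tau,\qquad\int wF_N^2\,d\tau\to0. \tag{17}$$

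By Eqs. (10) and (11), $|F_N|^2$ is bounded in $L^{3/2}$. It therefore suffices to treat continuous $w$.

*Passing to the tangent.* For $u\in\mathbb R$ put

$$T_N(\tau,u)\equiv S_N[b]\big(\gamma(\tau)+vu/N,\ \tau+u/N\big).$$

Equation (11) gives

$$|F_N(\tau+u/N)-T_N(\tau,u)|\lesssim N\left|\gamma(\tau+u/N)-\gamma(\tau)-vu/N\right|\,\Lambda_N(\tau+u/N).$$

For fixed $u$, the factor in front of $\Lambda_N$ is bounded and tends to zero for almost every $\tau$. It therefore tends to zero in $L^6$, and by Hölder's inequality the left side tends to zero in $L^2$. Since $w$ is uniformly continuous, the shift by $u/N$ is also negligible. Thus

$$\int w\,|T_N(\tau,u)|^2d\tau-\int w\,|F_N|^2d\tau\to0 .$$

This difference is bounded uniformly in $u$ and $N$, by Eqs. (10) and (11) and the periodicity of $\Lambda_N$.

Choose a Schwartz function $\vartheta\ge0$ of integral 1 whose Fourier transform $\hat\vartheta$ is supported in $[-1,1]$. For each fixed $R$, dominated convergence in $u$ yields

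$$\int w|F_N|^2d\tau=\int wQ_N\,d\tau+o(1),\qquad Q_N(\tau)\equiv\frac1R\int\vartheta(u/R)\,|T_N(\tau,u)|^2du. \tag{18}$$

*Sorting the pairs of modes.* Write $\alpha_m\equiv N^{-1/2}b(m/N)\hat\mu(m)$. The factorization $m^2-m'^2=(m-m')(m+m')$ leads to

$$Q_N=\sum_n\ \sum_{m+m'=n}\alpha_m\alpha_{m'}^*\;e\big[(m-m')(\gamma(\tau)-n\tau)\big]\;\hat\vartheta\!\left(\frac{R\,(m-m')(n-v)}N\right). \tag{19}$$

Choose $c>0$ such that $b=0$ on $[-c,c]$. Take $R>1/c$, and take $N$ so large that $cN$ exceeds the Lipschitz constant of $\gamma$. There are three kinds of pairs.

- The pairs $m=m'$ contribute $\sum|\alpha_m|^2\lesssim1$.
- Distinct $m,m'$ of equal sign have $|n-v|\ge cN$, so $\hat\vartheta$ vanishes.
- Pairs of opposite sign have $|m-m'|\ge2cN$, so they contribute only if $|n-v|\le1/(2cR)<1/2$. At most one $n$ qualifies, and its contribution has modulus at most $\sum|\alpha_m|^2$.

If $v$ is an integer, all pairs with $m+m'=v$ are of the third kind and have $\hat\vartheta=1$. Hence

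$$Q_N=\sum_m|\alpha_m|^2+\mathbf 1_{\{v\in\mathbb Z\}}\sum_m\alpha_m\alpha^*_{v-m}\,e[(2m-v)a]+O\big(\mathbf 1_{\{0<\langle v\rangle\le1/(2cR)\}}\big). \tag{20}$$

*Isolating the jumps.* Here we follow Wiener's argument [17]. For a profile $B$, the sum $N^{-1}\sum_mB(m/N)e(m\theta)$ is uniformly bounded. It tends to $\int B$ if $\theta\in\mathbb Z$. By summation by parts it tends to zero otherwise.

For integer $v$ we have $b((v-m)/N)=(-1)^kb(m/N)+O(1/N)$. The second sum in Eq. (20) is therefore

$$(-1)^k\iint\frac1N\sum_m|b(m/N)|^2\,e[m(2a-y-y')]\;e[v(y'-a)]\;d\mu(y)\,d\mu^*(y')+O(1/N).$$

In the limit only the set $y+y'=2a$ in $\mathbb T^2$ survives. By Fubini's theorem only pairs of atoms contribute to this set, so the limit is $(-1)^k\,\mathcal W_k(a,v)\int|b|^2$. The same argument on the set $y=y'$ gives $\sum|\alpha_m|^2\to\sum|J_k|^2\int|b|^2$.

We insert Eq. (20) into Eq. (18) and let first $N\to\infty$ and then $R\to\infty$. The sets in the error term decrease to the empty set, and the first limit in Eq. (17) follows.

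For the second limit we repeat the steps leading to Eq. (18) with $T_N^2$ in place of $|T_N|^2$. The argument of $\hat\vartheta$ is now $R[m^2+m'^2-(m+m')v]/N$, which is of order $N$. All terms vanish for large $N$, and Eq. (17) is proved.

*From bands to increments.* Put

$$\chi_A(s)\equiv\kappa(s/A)-\kappa(As),\qquad d_k(s)\equiv\frac{e(-s^2)-1}{(2\pi is)^k}.$$

During the time $\delta=N^{-2}$ the mode $m$ acquires the phase $e(-m^2/N^2)$, while the world line moves by $O(N^{-2})$. Equation (11) therefore gives

$$N^\sigma\Delta\big(f^{(AN)}-f^{(N/A)}\big)=S_N[\chi_Ad_k](\gamma(\tau),\tau)+O_A(\Lambda_N/N).$$

By Eq. (13), the rest of $N^\sigma\Delta f$ has $L^3$ norm $O(A^{-1/2})$. We apply Eq. (17) with $b=\chi_Ad_k$ and then let $A\to\infty$. We arrive at the central relations

$$\delta^{-\sigma}\int w|\Delta f|^2d\tau\to C_k\int w\rho_k\,d\tau,\qquad\delta^{-\sigma}\int w(\Delta f)^2d\tau\to0, \tag{21}$$

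with $C_k=\int|d_k|^2ds$. Integration by parts and the Fresnel integrals $\int_0^\infty\sin(2\pi s^2)ds=\int_0^\infty\cos(2\pi s^2)ds=\frac14$ give

$$C_1=\frac2{\pi^2}\int_0^\infty\frac{\sin^2\pi s^2}{s^2}\,ds=\frac1\pi,\qquad C_2=\frac1{2\pi^4}\int_0^\infty\frac{\sin^2\pi s^2}{s^4}\,ds=\frac1{3\pi^2}.$$

The first relation in Eq. (21) says that the trace $(a,n)$ is visible in the leading fine structure exactly when $\mathcal W_k(a,n)\neq0$. No factorization of the initial state is needed. The second says that, in the mean square, the increments have no preferred direction in the complex plane.

## V. Emergence of the fractal dimensions

We now pass from the wave function to the density and count boxes. As in the fixed-time analysis of Ref. [8], we linearize the density:

$$\Delta P=2\,\mathrm{Re}(f^*\Delta f)+|\Delta f|^2 .$$

Since $f$ is continuous, Eq. (14) shows that the last term is $o(\delta^{\sigma/2})$ in $L^2$. The square of the first term is $2P|\Delta f|^2+2\,\mathrm{Re}[f^{*2}(\Delta f)^2]$. Equation (21), with $w=\mathbf 1_IP$ and $w=\mathbf 1_If^{*2}$, gives

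$$\delta^{-\sigma}\int_I|\Delta P|^2d\tau\to2C_k\int_IP\rho_k\,d\tau. \tag{22}$$

For $k=1$ this is **Result 1**.

We must exclude that $P$ vanishes wherever $\rho_k$ is positive. Let $E\equiv\{\tau\in I:f(\tau)=0\}$. On $E\cap(E-\delta)$ we have $\Delta f=0$. Hölder's inequality, Eq. (14) and the continuity of translations in $L^1$ give

$$\delta^{-\sigma}\int_E|\Delta f|^2d\tau\lesssim|E\setminus(E-\delta)|^{1/3}\to0 .$$

By Eq. (21), $\rho_k=0$ almost everywhere on $E$. The limit in Eq. (22) is therefore positive whenever $\int_I\rho_k>0$.

Assume that this is so. We use the interpolation device of Refs. [10,14],

$$\|\Delta P\|_2\le\|\Delta P\|_1^{1/4}\,\|\Delta P\|_3^{3/4}.$$

Since $f$ is bounded, Eq. (14) gives $\|\Delta P\|_3\le\|\omega P\|_3\lesssim\delta^{\sigma/2}$. With Eq. (22) we conclude that $\int_I|\Delta P|\gtrsim\delta^{\sigma/2}$.

Because $P$ is continuous, the number of squares met in one column of the grid is the oscillation of $P$ in that column divided by $\delta$, up to $O(1)$, and is at least this quotient. The oscillation is at most $2\,\omega P(\tau)$ for every $\tau$ in the column. Conversely, $|\Delta P(\tau)|$ is at most the sum of the oscillations in two adjacent columns. Thus

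$$\delta^{-2}\int_{I\cap(I-\delta)}|\Delta P|\,d\tau\ \lesssim\ \mathcal N(\delta)\ \lesssim\ \delta^{-1}+\delta^{-2}\|\omega P\|_1,$$

where the last norm is taken over a fixed neighborhood of $I$. The end piece omitted on the left changes the integral by $O(\delta)=o(\delta^{\sigma/2})$. Hence

$$\mathcal N(\delta)\asymp\delta^{\sigma/2-2}\qquad\text{whenever}\quad\int_I\rho_k\,d\tau>0. \tag{23}$$

The same proof applies to $\mathrm{Re}(e^{i\theta}f)$ for any $\theta$, because its squared increment is $\frac12|\Delta f|^2+\frac12\mathrm{Re}[e^{2i\theta}(\Delta f)^2]$.

For $k=1$ the exponent in Eq. (23) is $-7/4$. If $\gamma$ is $C^1$ and $\rho=0$ almost everywhere, then $\gamma'$ is continuous and integer valued. It is then constant, and $\gamma$ is a segment of a quiet trace. This proves **Result 2**.

We turn to a quiet trace $(a,n)$ of a piecewise $C^3$ state. Along it $f$ has the Fourier series

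$$f(\tau)=\sum_mc_m\,e(ma)\,e[m(n-m)\tau], \tag{24}$$

in which the modes $m$ and $n-m$ are degenerate. The state $g_s$ of Eq. (4) has the coefficients $\frac12\{c_m+e[(n-2m)a]\,c_{n-m}\}$, and so produces the same series. Both restrictions are continuous, so they agree at every time. We may therefore replace $g$ by $g_s$.

The jump of $g_s$ at $a+z$ is $\frac12[J(a+z)-e(nz)J(a-z)]$, which vanishes by Eq. (1). Hence $g_s$ has order 2. If $\tilde J$ denotes the jumps of $g'$, the jumps of $g_s'$ are

$$J_2(a+z)=\tfrac12\big[\tilde J(a+z)+e(nz)\tilde J(a-z)\big]-i\pi n\,J(a+z). \tag{25}$$

They satisfy $J_2(a+z)=e(nz)J_2(a-z)$. Consequently $\mathcal W_2(a,n)=\sum|J_2|^2$ and

$$\rho_2=2\sum_y|J_2(y)|^2. \tag{26}$$

The interference that cancels the jumps thus reinforces the corners. If $g_s'$ has a jump, Eq. (23) with $\sigma=3/2$ gives $\mathcal N(\delta)\asymp\delta^{-5/4}$.

If $g_s'$ has no jump, the state $ng_s'+\frac i{2\pi}g_s''$ has bounded variation. Its truncated wave functions, restricted to the trace, are the $\tau$-derivatives of those of $g_s$. By Sec. III they converge boundedly to a continuous function. Hence $f$ is $C^1$ and $\mathcal N(\delta)\asymp\delta^{-1}$. This proves **Result 3**.

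## VI. Example

Berry's uniform state $\varphi=L^{-1/2}$ corresponds to the square wave, with $J(0)=2$ and $J(\frac12)=-2$. The Wigner function (15) is

$$\mathcal W_1(a,n)=\begin{cases}4\,[1+(-1)^n], & a=0,\ \tfrac12,\\ -8\cos(n\pi/2), & a=\pm\tfrac14,\\ 0, & \text{otherwise.}\end{cases}$$

On the trace $(a,n)$ we have $\rho=8-\mathcal W_1$. The complete list of quiet traces is therefore

$$\frac xL=l+4j\,\frac tT\quad(j\in\mathbb Z),\qquad\qquad\frac xL=l+\frac12+4j\,\frac tT\quad(j\text{ odd}), \tag{27}$$

where $l\in\mathbb Z$ and $n=2j$. The lines with $j=0$ are the walls. On all the others Eq. (25) gives $J_2=-i\pi nJ\ne0$, so the dimension is 5/4. Equations (22) and (26) give the amplitude as well:

$$\delta^{-3/2}\int_I|\Delta P|^2d\tau\to\frac{32\,n^2}3\int_IP\,d\tau .$$

On every other $C^1$ world line the dimension is 7/4. In particular this holds at *every* fixed position inside the box, whereas Ref. [5] predicts it for almost every position. By Parseval's identity the time average of $P$ at position $x$ is $4\min(x/L,1-x/L)$. For $x\neq L/2$, Eq. (3) becomes

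$$\delta^{-1/2}\int_0^1|\Delta P|^2d\tau\to\frac{64}\pi\,\min\left(\frac xL,\,1-\frac xL\right).$$

At the center of the box $\rho=16$, and the limit is twice the value given by this formula.

The value 5/4 depends on the arithmetic of the jumps. Take a state that is uniform on $y_1<\xi<y_2$ and zero elsewhere in the box, with $1,y_1,y_2$ linearly independent over the rationals. For a quiet trace, reflection about $a$ must permute the points $\pm y_1,\pm y_2$. Summing these points gives $8a=0$ in $\mathbb T$. Also, $2a$ is the sum of two of them, so independence forces $2a=0$. Since $J$ is even, Eq. (1) then requires $e[n(y_1-a)]=1$, that is, $n=0$. Only the walls are quiet, and the dimension is 7/4 on every $C^1$ world line inside this box.

## VII. Conclusions

The fine structure of a quantum carpet along a world line is fixed by the local density, the tangent and the jumps of the initial state. The intermode traces of Ref. [2] enter through a single term, the Wigner function of the jumps. For piecewise $C^3$ states with a jump this determines the box dimension on all $C^1$ world lines: it is 7/4, 5/4 or 1.

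For $k=1$, Sec. V uses only the continuity of $f$ and Eqs. (14) and (21). These survive the addition of a Hölder function of exponent greater than 1/4. For the Wick-ordered cubic nonlinear Schrödinger equation on the circle with data in $\bigcap_{s<1/2}H^s$, the solution differs from the free one, locally in time, by a function that is Hölder in spacetime of every exponent below 1/2 [10, Sec. 1]. On such time intervals Results 1 and 2 therefore hold for this nonlinear equation too.

Our results concern box dimensions in one space dimension. They do not determine the Hausdorff dimension of these graphs, and they do not address Berry's predictions for higher-dimensional boxes of arbitrary shape.

## Appendix: estimates for the bands $G_N$

We prove properties (a)–(c) of Sec. III. Let $b$ be supported in $[-s_0,s_0]$ with $s_0\ge1$, and put

$$\Phi(X,Y)\equiv\int b(s)\,e(Xs-Ys^2)\,ds .$$

If $|X|\ge4s_0|Y|$, then $|X-2Ys|\geq|X|/2$ on the support, and two integrations by parts give $|\Phi|\lesssim|X|^{-2}$. Van der Corput's second derivative test gives $|\Phi|\lesssim|Y|^{-1/2}$ for all $X$. With the trivial bound these yield

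$$|\Phi(X,Y)|\lesssim(1+|X|+|Y|)^{-1/2}. \tag{A1}$$

For odd $b$ we have $\Phi(0,Y)=0$, and hence also

$$|\Phi(X,Y)|\lesssim|X|. \tag{A2}$$

Suppose that

$$\tau=\frac pq+\beta,\qquad\gcd(p,q)=1,\qquad q\le M,\qquad|\beta|\le\frac1{qM}. \tag{A3}$$

We expand the $q$-periodic sequence $e(-m^2p/q)$ in a finite Fourier series and apply Poisson summation. This gives

$$G_M[b](\xi,\tau)=\sum_{l\in\mathbb Z}\Gamma_l\,\Phi(M\eta_l,M^2\beta),\qquad\eta_l\equiv\xi-\frac lq,\qquad\Gamma_l\equiv\frac1q\sum_{r=1}^qe\!\left(\frac{rl-r^2p}q\right).$$

The Gauss sums obey $|\Gamma_l|\le(2/q)^{1/2}$. We call $l$ *near* if $|\eta_l|\le4s_0/q$. There are $O(1)$ near indices, and they do not depend on $M$. For the others the bound $|X|^{-2}$ applies, by Eq. (A3). Therefore

$$|G_M[b]|\lesssim q^{-1/2}\sum_{l\ \rm near}|\Phi(M\eta_l,M^2\beta)|+\frac{q^{3/2}}{M^2}. \tag{A4}$$

*Property (a).* Dirichlet's theorem provides Eq. (A3) with $M=N$. By Eq. (A1), the first term in Eq. (A4) is $\lesssim(q+N^2q|\beta|)^{-1/2}\le D_N^{-1/2}$. The second is at most $N^{-1/2}\lesssim D_N^{-1/2}$.

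*Property (b).* Let $p_i/q_i$ be the continued fraction convergents of $\tau$. Since $|\tau-p_i/q_i|\le1/(q_iq_{i+1})$, the $i$th convergent satisfies Eq. (A3) for $q_i\le M<q_{i+1}$. For rational $\tau$ the last convergent serves all $M\ge q_i$.

Fix one convergent $p/q$ and one near index, and put $Z_M\equiv M|\eta_l|+M^2|\beta|$. Equations (A1) and (A2) give $|\Phi|\lesssim\min(Z_M,Z_M^{-1/2})$. Since $Z_{2M}\ge2Z_M$, the sum of these bounds over $M=N,2N,\dots$ is $\lesssim(1+N^2|\beta|)^{-1/2}$. The scales served by this convergent thus contribute

$$\lesssim(q+N^2q|\beta|)^{-1/2}+\max(N,q)^{-1/2}.$$

At most one of the convergents in use has $q\le N$, and it contributes $\lesssim D_N^{-1/2}$. The others have $q_i>N$ and contribute $\lesssim q_i^{-1/2}$ each. As $q_{i+2}\ge2q_i$, their total is $\lesssim N^{-1/2}\lesssim D_N^{-1/2}$.

*Property (c).* Here $M$ and $N$ are powers of 2. Each band is continuous, and the series converges absolutely at every point. It is therefore enough to show that, for every $\tau_0$,

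$$\lim_{N\to\infty}\ \limsup_{\tau\to\tau_0}\ \sum_{M\ge N}|G_M[b](\gamma(\tau),\tau)|=0. \tag{A5}$$

For irrational $\tau_0$ we have $D_N(\tau_0)\to\infty$, and Eq. (A5) follows from (b) and Eq. (9).

Now let $\tau_0=p/q$ in lowest terms, let $\tau=\tau_0+\beta$ with $\beta\ne0$, and put $N'\equiv1/(q|\beta|)$. For each fixed $q'$ and small $\beta$ we have $\langle q'\tau\rangle\ge|\beta|$, so $N'^2\langle q'\tau\rangle\to\infty$ as $\beta\to0$. Hence $D_{N'}(\tau)\to\infty$, and by (b) the scales $M>N'$ contribute $o(1)$.

For $q\le N\le M\le N'$ we use Eq. (A4) with the fraction $p/q$. Its last term sums to $O(N^{-2})$, where constants may now depend on $\tau_0$. For small $\beta$ the near indices lie in a fixed finite set, and there are two cases.

- If $\gamma(\tau_0)\ne l/q$, then $\eta_l$ stays away from zero. By Eq. (A1) the sum over $M$ is $O(N^{-1/2})$.
- If $\gamma(\tau_0)=l/q$, then $|\eta_l|\lesssim|\beta|$ because $\gamma$ is Lipschitz. By Eqs. (A1) and (A2) the sum over $M$ is
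$$\lesssim\sum_M\min\left(M|\beta|,\ \frac1{M|\beta|^{1/2}}\right)\lesssim|\beta|^{1/4}.$$

Letting first $\beta\to0$ and then $N\to\infty$ proves Eq. (A5).
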